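\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\del}{\partial}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\calC}{{\mathcal C}}

\title{A barrier proof of convergence for Ricci flow on asymptotically conical surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Isenberg, Mazzeo and Sesum proved that on an asymptotically conical surface of negative Euler characteristic, the Ricci flow $g(t)$ grows linearly on compact sets, and $t^{-1}g(t)$ tends to a complete hyperbolic metric of finite area. We give a short proof of their theorem, including long-time existence and all of the stated bounds. The solution is compared with three lower barriers: an expanding metric with cusp ends, a static flat cone, and a rescaled copy of itself. Neither the uniformization theorem nor the evolution equation for the curvature is used.
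\end{abstract}

\section{Introduction}
This paper concerns the long-time behaviour of Ricci flow on complete surfaces with $\chi(M)<0$. When the ends are asymptotic to hyperbolic cusps or funnels, the normalized flow converges to a metric of constant curvature with ends of the same kind, by work of Ji, Mazzeo and Sesum \cite{JMS} and of Albin, Aldana and Rochon \cite{AAR}. We consider instead a metric $g_0$ which is asymptotically conical (AC). This means that $M$ has finite topology and that on each end $g_0$ approaches a flat cone at a polynomial rate; see Definition \ref{def:ac}. Let $g(t)$ be the maximal solution of
\begin{equation}
\del_t g=-2\Ric(g),\qquad g(0)=g_0,
\label{eq:rf}
\end{equation}
whose curvature is bounded on compact time intervals. Isenberg, Mazzeo and Sesum \cite[Theorem 1.1]{IMS} found that, after rescaling, the cones turn into cusps at $t=\infty$. Our purpose is to give a simpler proof of their result.

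\begin{thm}
\label{thm:main}
Suppose that $(M,g_0)$ is an AC surface with $\chi(M)<0$. Then the flow $g(t)=u(\cdot,t)g_0$ exists for all $t\ge0$, and
\[
C_1\le u\le C_2(1+t)\quad\mbox{on } M,\qquad u\ge C_K(1+t)\quad\mbox{on each compact } K\subset M.
\]
Here $C_1,C_2>0$ depend only on $g_0$, and $C_K>0$ only on $g_0$ and $K$.

As $t\to\infty$, the metrics $t^{-1}g(t)$ converge in $\calC^\infty$ on compact sets. The limit $\tilde g_\infty$ is complete, has scalar curvature $-1$ and has finite area. It is the only complete metric of that curvature conformal to $g_0$.
\end{thm}

In \cite{IMS}, long-time existence rests on a potential function obtained from Fredholm theory on weighted spaces. The linear lower bound comes from a blow-up argument involving the Harnack inequality for the curvature, Hamilton's compactness theorem and ancient solutions. The simplest earlier route to convergence that we know is due to Giesen and Topping \cite[Theorems 1.3 and 1.8]{GT2}. Their much more general result covers every initial metric conformal to a complete hyperbolic metric $H$. To apply it, one takes $H$ from the uniformization theorem. They bound the flow from below using Chen's curvature estimate \cite{Chen} and Yau's Schwarz lemma \cite{Yau}, and from above using Poincar\'e metrics of discs in the universal cover. Their flow is built by exhaustion and then identified with the one above. The bound $u\ge C_1$ is not part of their statement.

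For Theorem \ref{thm:main}, all of these tools can be dropped. If $h\le g_0$ is any conformal metric with scalar curvature at most $-1$, then $(1+t)h\le g(t)$ by the ordinary maximum principle. A complete $h$ of this kind is obtained from one linear equation on a closed surface. No upper barrier is needed, because $t^{-1}g(t)$ decreases. Its limit lies above $h$, so it is nondegenerate and complete.

The ingredients have earlier sources, and the contribution here is their combination. The scaling proof of monotonicity is due to Aronson and B\'enilan \cite{AB} and is also used in \cite{IMS}. Passing from monotone rescalings to a separable solution is familiar from the porous medium equation \cite{V}. The barrier $(1+t)h$ replaces the barrier $2tH$ of \cite{GT1,GT2}, and Lemma \ref{lem:comp} is a variant of the geometric comparison principle in \cite{GT1}. Correcting the sign of the curvature by a Poisson equation is classical, and is done for conical metrics in \cite[Proposition 4.4]{IMS}. For cusp metrics, Yin \cite[\S4]{Yin} solves essentially our Poisson equation on the compactified surface, in order to obtain a potential function. Mazzeo and Taylor \cite[\S4]{MT} use a negatively curved metric as a lower barrier for the elliptic problem.

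In \S2 we choose coordinates on the ends and prove the comparison principle. The barriers are applied in \S3. The resulting bounds give long-time existence in \S4 and convergence in \S5. Besides short-time existence and uniqueness, we quote two classical local theorems, which are stated in the appendix. No result of \cite{IMS} or \cite{GT2} is used.

\section{Preliminaries}
Surfaces are connected, metrics on $M$ are smooth, $R$ denotes scalar curvature, and $S^1=\RR/2\pi\mathbb Z$. We write $a\asymp b$ if $C^{-1}b\le a\le Cb$ for some constant $C$.

\begin{defn}
\label{def:ac}
An open surface $(M,g_0)$ is AC if it is the union of a compact set and finitely many disjoint ends $[r_0,\infty)\times S^1$, with $r_0\ge1$, on each of which
\[
g_0=g_\alpha+k,\qquad |k|\le Cr^{-\tau},\qquad |\nabla k|+|\nabla^2k|\le C.
\]
Here $\tau>0$, the constant $\alpha=\alpha_j>0$ depends on the end, and norms and derivatives are those of $g_\alpha=dr^2+\alpha^2r^2d\theta^2$.
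\end{defn}

The definition in \cite{IMS} requires $r^\tau k$ to be bounded in a H\"older norm of order greater than two, and so implies this one. An AC metric is complete and has bounded curvature. We first choose coordinates in which the error term is only a bounded conformal factor.

\begin{lem}
\label{lem:ends}
After shrinking, each end $E_j$ has coordinates $(s,\vartheta)\in[1,\infty)\times S^1$ in which $g_0$ is conformal to the flat cone
\[
\hat g_j=e^{2\alpha_js}(ds^2+d\vartheta^2),
\]
and $g_0\asymp\hat g_j$.
\end{lem}

\begin{proof}
Put $\zeta=r^{-1/\alpha}e^{i\theta}$. Then $g_0=\alpha^2|\zeta|^{-2\alpha-2}(|d\zeta|^2+q)$, where the Euclidean components of $q$ satisfy $|q|\le C|\zeta|^{\alpha\tau}$ and $|\del q|\le C|\zeta|^{-\alpha-1}$. Set $q(0)=0$. If $|\zeta'|\le|\zeta|$ and $d=|\zeta-\zeta'|>0$, then
\[
|q(\zeta)-q(\zeta')|\le C\min\{|\zeta|^{\alpha\tau},\,d\,|\zeta|^{-\alpha-1}\}\le Cd^{\,\beta},\qquad \beta=\frac{\alpha\tau}{\alpha\tau+\alpha+1}.
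\]
(The second entry of the minimum comes from the mean value theorem if $d\le|\zeta|/2$, and is at least $1/2$ otherwise. The last step is $\min\{a,b\}\le a^{1-\beta}b^\beta$.) Thus $|d\zeta|^2+q$ is H\"older continuous across $0$, and Theorem \ref{thm:iso} gives an isothermal coordinate $z$ for it, with $|z|\asymp|\zeta|$. It follows that $g_0$ is conformal and comparable to $|z|^{-2\alpha-2}|dz|^2$. Dilate $z$ so that the chart contains the closed unit disc, and write $z=e^{-s+i\vartheta}$.
\end{proof}

Adding the point $z=0$ to each end produces a closed surface $\overline M$. It carries a smooth metric $\bar g$ which is conformal to $g_0$ on $M$ and equals $|dz|^2$ near each new point.

By Shi \cite{Sh}, a complete metric of bounded curvature has a Ricci flow of bounded curvature, for a time depending only on the initial curvature bound. By Chen and Zhu \cite{CZ}, this flow is unique. So \eqref{eq:rf} has a maximal solution on some interval $[0,T)$, with $R$ bounded on $M\times[0,T']$ for each $T'<T$. If $T<\infty$, then $R$ is unbounded on $M\times[0,T)$.

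On a surface, \eqref{eq:rf} reads $\del_tg=-Rg$, so $g(t)=ug_0$. Since a metric $vg_0$ has scalar curvature $v^{-1}(R_0-\Delta_0\log v)$, where the subscript refers to $g_0$, we have
\begin{equation}
u_t=\Delta_0\log u-R_0,
\label{eq:u}
\end{equation}
with $u(\cdot,0)=1$. Also $u_t=-Ru$, so $\log u$ is bounded on $M\times[0,T']$ for each $T'<T$.

\begin{lem}
\label{lem:comp}
Let $\Omega$ be $M$ or one of the $E_j$, and let $T'<T$. Suppose that $v$ is smooth, positive and bounded on $\Omega\times[0,T']$, and that $v_t\le\Delta_0\log v-R_0$. If $v\le u$ on $\Omega\times\{0\}$ and on $\del\Omega\times[0,T']$, then $v\le u$ on $\Omega\times[0,T']$.
\end{lem}

\begin{proof}
Let $\rho\ge1$ be a smooth function on $M$ which equals $s$ outside a compact set. It is harmonic there, so for some $A>0$ we have $\Delta_0\rho\le A$, $|R|\le A$ and $u\ge1/A$ on $M\times[0,T']$. The function $w=\log(v/u)$ is bounded above, and $vw_t=(v_t-u_t)+R(v-u)$. Hence
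\begin{equation}
w_t\le v^{-1}\Delta_0w+R(1-e^{-w}).
\label{eq:w}
\end{equation}
Fix $\mu>A^2+A$ and $\epsilon>0$. The function $w-\epsilon e^{\mu t}\rho$ is negative at $t=0$, on $\del\Omega$, and outside a compact set. If it is not negative everywhere, then it has a first zero in time, at an interior point. At that point
\[
w=\epsilon e^{\mu t}\rho>0,\qquad w_t\ge\mu w,\qquad \Delta_0w\le Aw,\qquad v>u\ge1/A.
\]
Since $0<1-e^{-w}\le w$, \eqref{eq:w} gives $\mu w\le(A^2+A)w$, which is false. So $w<\epsilon e^{\mu t}\rho$ everywhere, and we let $\epsilon\to0$.
\end{proof}

\section{A priori bounds}
The hypothesis $\chi(M)<0$ is used only in the following construction.

\begin{lem}
\label{lem:h}
There is a complete metric $h=Vg_0$ on $M$ with $V\le1$ and $R_h\le-1$.
\end{lem}

\begin{proof}
Let $g_1$ be a metric conformal to $g_0$ which equals the cusp $s^{-2}(ds^2+d\vartheta^2)$ outside a compact set. It is complete, has finite area, satisfies $g_1\le Cg_0$, and has $R_1=-2$ outside a compact set. For large $\sigma$, the circles $s=\sigma$ have geodesic curvature $\pm1$ and length $2\pi/\sigma$. Letting $\sigma\to\infty$ in the Gauss--Bonnet formula gives
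\[
\int_MR_1\,dA_1=4\pi\chi(M)<0.
\]
Choose a smooth, compactly supported $\eta:M\to[0,1]$, not identically zero, with $\int 2(1-\eta)\,dA_1<4\pi|\chi(M)|$. Then for a suitable $a>0$, the function $Q=-2(1-\eta)-a\eta$ has the same integral as $R_1$.

The density $(R_1-Q)\,dA_1$ has compact support in $M$ and integral zero. We can therefore solve $\Delta_{\bar g}\psi\,dA_{\bar g}=(R_1-Q)\,dA_1$ on the closed surface $\overline M$. The solution $\psi$ is smooth and bounded, and $\Delta_1\psi=R_1-Q$ on $M$ by conformal invariance. The complete metric $h=\epsilon e^\psi g_1$ thus has
\[
R_h=\epsilon^{-1}e^{-\psi}Q\le-\epsilon^{-1}e^{-\psi}\min\{2,a\}.
\]
For small $\epsilon>0$ we get both $R_h\le-1$ and $h\le g_0$.
\end{proof}

We now apply Lemma \ref{lem:comp} three times.

\begin{prop}
\label{pr:bounds}
There are $C_1,C_2>0$, depending only on $g_0$, such that on $M\times[0,T)$:
\begin{itemize}
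\item[(i)] $u\ge(1+t)V$;
\item[(ii)] $u\ge C_1$;
\item[(iii)] $u/t$ is nonincreasing in $t>0$, and $u\le C_2(1+t)$.
\end{itemize}
\end{prop}

\begin{proof}
(i) The function $v=(1+t)V$ is bounded on finite time intervals, is at most $1$ when $t=0$, and satisfies
\[
v_t=V\le-R_hV=\Delta_0\log v-R_0.
\]
So $v\le u$.

(ii) Let $\delta\in(0,1]$ be the minimum of $V$ on the compact set $M_0=M\setminus\bigcup_j\mathrm{int}\,E_j$. By (i), $u\ge\delta$ on $M_0$, and in particular on each $\del E_j$. By Lemma \ref{lem:ends}, a small constant multiple of $\hat g_j$ has the form $W_jg_0$ with $W_j\le\delta$ and $\inf W_j>0$. This metric is flat, so $W_j$ is a stationary solution of \eqref{eq:u}. Comparison on $E_j$ gives $u\ge W_j$ there. Take $C_1=\min_j\inf W_j$.

(iii) For $\lambda\ge1$, the function
\begin{equation}
u_\lambda(x,t)=\lambda^{-1}u(x,\lambda t)
\label{eq:scale}
\end{equation}
solves \eqref{eq:u} for $t<T/\lambda$, is bounded on compact time intervals, and has initial value $\lambda^{-1}\le1$. Hence $u_\lambda\le u$. Dividing by $t$ gives $u(x,\lambda t)/(\lambda t)\le u(x,t)/t$, which is the monotonicity. The upper bound follows, with $t_0=\min\{1,T/2\}$ and $C_2=t_0^{-1}\sup_{M\times[0,t_0]}u$.
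\end{proof}

\section{Existence}
In an isothermal coordinate $y$ we have $g(t)=f|dy|^2$, where $f_t=\Delta\log f$ and $R=-f^{-1}\Delta\log f$. By Theorem \ref{thm:int}, positive upper and lower bounds for $f$ control all of its derivatives in the interior.

\begin{prop}
\label{pr:lte}
The maximal time is $T=\infty$.
\end{prop}

\begin{proof}
Every point far enough out on $E_j$ is the centre of a Euclidean unit disc in the flat cone $\hat g_j$, and the rest of $M$ lies in a compact set. So there are isothermal charts $\{|y|<1\}$, whose subdiscs $\{|y|<1/2\}$ cover $M$, in which $g_0\asymp|dy|^2$ with one constant. If $T<\infty$, Proposition \ref{pr:bounds} gives $f\asymp1$ on $[0,T)$, uniformly in all these charts. Theorem \ref{thm:int} then bounds $R$ on $M\times[T/2,T)$, contradicting the maximality of $T$.
\end{proof}

Propositions \ref{pr:bounds} and \ref{pr:lte} prove the first half of Theorem \ref{thm:main}, with $C_K=\min_KV$.

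\section{Convergence}
We now prove the second half. By Proposition \ref{pr:bounds}, $u/t$ decreases pointwise to a function $U$ with
\[
V\le U\le C_2.
\]
The solutions $u_\lambda$ of \eqref{eq:scale} therefore tend pointwise to $tU$ as $\lambda\to\infty$, and they satisfy $tV\le u_\lambda\le C_2(1+t)$. By Theorem \ref{thm:int} and the Arzel\`a--Ascoli theorem, the convergence is smooth on compact subsets of $M\times(0,\infty)$. At $t=1$, this says that
\[
\lambda^{-1}g(\lambda)\longrightarrow\tilde g_\infty:=Ug_0
\]
smoothly on compact subsets of $M$. The limit $tU$ also solves \eqref{eq:u}, so $U=\Delta_0\log U-R_0$. In other words, $\tilde g_\infty$ has scalar curvature $-1$. It is complete because $\tilde g_\infty\ge h$.

To bound the area, write $\tilde g_\infty=e^\phi(ds^2+d\vartheta^2)$ on $E_j$. Then $\phi_{ss}+\phi_{\vartheta\vartheta}=e^\phi$, and $\phi\le2\alpha_js+C$ because $U\le C_2$. The function $m(s)=\int_{S^1}\phi\,d\vartheta$ satisfies $m''=\int_{S^1}e^\phi\,d\vartheta$. It is thus convex and at most $4\pi\alpha_js+C'$, which forces $m'\le4\pi\alpha_j$. Hence
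\[
\mathrm{Area}(E_j,\tilde g_\infty)=\int_1^\infty m''\,ds\le4\pi\alpha_j-m'(1)<\infty.
\]

Uniqueness is the usual argument. Two complete, conformally related metrics with $R=-1$ each make the universal cover isometric to the Poincar\'e disc of that curvature. The identity map then becomes a conformal automorphism of the disc, hence an isometry, and so the two metrics agree. This completes the proof of Theorem \ref{thm:main}.\qed

\section{Appendix: isothermal coordinates and interior estimates}
These are the two local results quoted above. The first is due to Korn and Lichtenstein, and a proof is in \cite{Chern}. Its last sentence is elliptic regularity.

\begin{thm}[Isothermal coordinates]
\label{thm:iso}
Let $\gamma$ be a Riemannian metric with H\"older continuous coefficients near $0\in\RR^2$. There is a $\calC^1$ diffeomorphism $z$ from a neighbourhood of $0$ onto an open subset of $\CC$, with $z(0)=0$, such that $\gamma$ is a positive continuous multiple of $|dz|^2$. The map $z$ is smooth on any open set where $\gamma$ is smooth.
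\end{thm}

\begin{thm}[Interior estimates]
\label{thm:int}
Let $f$ be a smooth solution of $f_t=\Delta\log f$ on $\{|y|<1\}\times(a,b)$ with $\Lambda^{-1}\le f\le\Lambda$, and let $\delta>0$. Then each space-time derivative of $f$ is bounded on $\{|y|<1/2\}\times[a+\delta,b)$ by a constant depending only on $\Lambda$, $\delta$ and the order of the derivative.
\end{thm}

This is linear parabolic theory. The equation $f_t=\mathrm{div}(f^{-1}\nabla f)$ is uniformly parabolic, so $f$ satisfies an interior H\"older estimate \cite[Theorem III.10.1]{LSU}. The interior Schauder estimates \cite[Theorem IV.10.1]{LSU} then apply repeatedly to $(\log f)_t=f^{-1}\Delta\log f$.

\end{document}
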